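\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\bar k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\B}{\mathrm B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
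\newcommand{\fN}{\mathfrak N}
\newcommand{\sB}{\mathscr B}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\SVect}{\mathbf{SVect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Kar}{\mathbf{Kar}}
\newcommand{\tKar}{\mathbf{2Kar}}
\newcommand{\bEnd}{\mathbf{End}}
\newcommand{\bHom}{\mathbf{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Extension Theory and Fusion 2-Categories over Perfect Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

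\begin{abstract}
We classify fusion 2-categories over any perfect field, assuming local separability in positive characteristic. In particular, fermionic strongly fusion 2-categories are classified by a relative, Galois-twisted form of supercohomology. We work out examples over the real numbers, the rational numbers and finite fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p\geq 0$, with algebraic closure $\kb$ and absolute Galois group $\Gamma$. Fusion 2-categories were defined in \cite{DR} for $k=\kb$ and $p=0$. The definition was extended to other fields in \cite{D5}, under the name of compact semisimple tensor 2-categories. The first invariant of a fusion 2-category $\fC$ is the braided fusion 1-category $\Omega\fC$ of endomorphisms of its unit. We call $\fC$ bosonic, resp.\ fermionic, \emph{strongly fusion} if $\Omega\fC$ becomes $\Vect$, resp.\ $\SVect$, over $\kb$. When $k=\kb$ and $p=0$, the simple objects of such a 2-category are invertible \cite{JFY}. D\'ecoppet combined this fact with a categorification of the extension theory of \cite{ENO2} to classify the fermionic ones by a finite group $G$, a class $\varpi\in H^2(\B G;\ZZ/2)$, and a twisted supercohomology class $\pi\in SH^{4+\varpi}(\B G)$ \cite[Theorem 4.5]{D11}. Over $\mathbb R$, a strongly fusion 2-category need not be a group graded extension of its identity component, and \cite[Remark 4.8]{D11} suggests approaching the real classification by descent. In this paper we treat every perfect field, and we also drop the hypothesis on $\Omega\fC$.

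\subsection{Earlier classifications}

For $k=\kb$ and $p=0$, all fusion 2-categories were classified by D\'ecoppet, Huston, Johnson-Freyd, Nikshych, Penneys, Plavnik, Reutter and Yu \cite{DHJ}, in terms of diagrams that they call Delphic squares. Their proof uses the Morita connectedness theorem of \cite{D9}. In the arXiv version, its last step also uses a descent property of Witt spaces whose proof is deferred to a sequel. D\'ecoppet and Sanford \cite{DS} extended Morita connectedness to all fields of characteristic zero, and left the classification over such fields for future work. One categorical level down, Galois descent was developed in \cite{EG}, and real symmetric fusion 1-categories were recently classified by groupoids with an action of $\ZZ/2\times\B\ZZ/2$ \cite{HXZ}. We know of no classification of fusion 2-categories over a field that is not algebraically closed, nor of a fermionic classification in positive characteristic.

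\subsection{Results}

If $p>0$, we include in the definition of a fusion 2-category the requirement that it be \emph{locally separable}: the endomorphism 1-categories of its objects have semisimple Drinfeld centers. This is automatic if $p=0$. We make no claim about the non-separable case or about imperfect fields.

Let $\cB$ be a separable braided fusion 1-category over $k$. Call it bosonic if its symmetric center becomes Tannakian over $\kb$, and fermionic otherwise. The fiber functors of the symmetric center determine a profinite group $H$, a homomorphism $H\to\Gamma$ and, in the fermionic case, a 2-cocycle $w$ of $H$ with values in $\ZZ/2$. The category $\cB$ itself determines an \emph{anomaly}, which is a section over $\B H$ of a bundle of Witt spaces. The definitions are given in Section \ref{sub:SH}.

\begin{Theorem*}[Theorem \ref{thm:groups}]
Fusion $2$-categories $\fC$ over $k$ equipped with an equivalence $\Omega\fC\simeq\cB$ are classified by a profinite group $\Pi$ containing $H$ as an open subgroup, together with extensions to $\Pi$ of the homomorphism $H\to\Gamma$, of the cocycle $w$, and of the anomaly. Write $\varpi$ for the extension of $w$. If extensions of the anomaly exist, they form a torsor over $SH^{4+\varpi}(\Pi,H)$ in the fermionic case, and over $H^4(\Pi,H;\kb^\times)$ in the bosonic case. The connected components of $\fC$ are the double cosets $H\backslash\Pi/H$.
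\end{Theorem*}

Here $SH^{4+\varpi}(\Pi,H)$ is relative continuous supercohomology, twisted both by $\varpi$ and by the Galois action. The theorem comes from an equivalence of 3-groupoids between multifusion 2-categories over $k$ and Galois-equivariant Delphic squares (Theorem \ref{thm:main}). It has the following special case.

\begin{Corollary*}[Corollary \ref{cor:strong}]
If $p\neq2$, fermionic strongly fusion $2$-categories over $k$ are classified by a finite group $G$ with a continuous action of $\Gamma$, a class $\varpi\in H^2(G\rtimes\Gamma;\ZZ/2)$, and a class $\pi\in SH^{4+\varpi}(G\rtimes\Gamma,\Gamma)$. If $p=2$, there are none.
\end{Corollary*}

For $k=\kb$ and $p=0$, the corollary is \cite[Theorem 4.5]{D11}, and the theorem has the form of the classification in \cite{DHJ}, from which we borrow the notion of a Delphic square. Our proof uses neither of these results, nor Morita connectedness, nor minimal non-degenerate extensions. It has two main steps. First, we show directly, in any characteristic, that the connected components form a group when the symmetric center is $\Vect$ or $\SVect$ (Theorem \ref{thm:groupoid}). Second, we recover the Delphic square of $\fC$ from the category of all $\fC$-module 2-categories by a universal construction (Theorem \ref{thm:extension}). This makes the classification natural enough to descend. A general form of extension theory was announced in \cite{JFR3}, and the treatment of $\SVect$ as a Galois extension of $\Vect$ comes from \cite{JF}.

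Among the examples, we find that $\mathbf{2Vect}_{\mathbb C}(\ZZ/2)$ has exactly four real forms, and that rank finiteness fails over every finite field.

\section{Preliminaries}

\subsection{Fusion 2-categories}

Throughout, $L$ denotes a finite Galois extension of $k$ inside $\kb$. A finite groupoid is \emph{tame} if the orders of its automorphism groups are invertible in $k$. We write $\cZ$ for the Drinfeld center and $\cZ_2$ for the symmetric center.

A multifusion 1-category is a finite semisimple rigid monoidal $k$-linear 1-category. It is \emph{separable} if its Drinfeld center is semisimple. Equivalently, the fusion categories on the diagonal of its base change to $\kb$ have non-zero global dimension \cite{DSPS}. We use the following facts.
\begin{enumerate}
\item[(F1)] Separability is Morita invariant, and is automatic if $p=0$. Over separable multifusion 1-categories, finite semisimple module categories are separable, their relative tensor products and functor categories are finite semisimple, and finite semisimple bimodule categories have both adjoints \cite{DSPS,ENO1}.
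\item[(F2)] Multifusion subcategories and dominant images of separable multifusion 1-categories are separable \cite[Section 5]{Et}.
\item[(F3)] A separable symmetric fusion 1-category over $\kb$ is of the form $\Rep(K,z)$, with $K$ a tame finite group and $z$ a central element with $z^2=1$.
\end{enumerate}
For $p=0$, (F3) is Deligne's theorem \cite{De}. For $p>0$, the category lifts to characteristic zero \cite[Section 9]{ENO1}. The lift is some $\Rep(K,z)$ with $|K|$ reducing to the global dimension, and it determines the category \cite[Theorem 4.1]{Et}.

Let $\Kar$ be the $(2,1)$-category of additive idempotent complete $k$-linear 1-categories. Let $\tKar$ be the $(3,1)$-category of Cauchy complete $k$-linear 2-categories \cite{GJF,D1}. Both are presentably symmetric monoidal, and Cauchy completion is a symmetric monoidal localization from $\Kar$-enriched categories to $\tKar$. (See \cite[Lemma 2.24]{DHJ}; the construction does not depend on the field.) A \emph{condensate} of an object is the splitting of a 2-condensation monad on it. A set of objects \emph{generates} if every object is a condensate of a finite direct sum of them. A 2-functor in $\tKar$ that is fully faithful on generators is fully faithful, and it is an equivalence if in addition its image generates.

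For a monoidal 1-category $\cC$, let $\Sigma\cC$ be the Cauchy completion of its delooping. A 2-category is \emph{locally separable} if it is equivalent to $\Sigma\cC$ for a separable multifusion 1-category $\cC$. These are the locally separable compact semisimple 2-categories of \cite{D5}, and $\Sigma\cC$ is then the 2-category of finite semisimple $\cC$-module categories. Such a 2-category is the direct sum of its finitely many connected components, and an object generates if and only if it has a non-zero summand in each of them. A component of an $L$-linear one is \emph{absolutely connected} if it stays connected under base change along $L\subset\kb$. The components of $\Sigma\cC$ correspond to the primitive idempotents of the \'etale algebra $\End_{\cZ(\cC)}(1)$. Hence all components become absolutely connected after a finite extension.

\begin{Definition}
A multifusion 2-category is an algebra $(\fC,\Box,I)$ in $\tKar$ that is locally separable and rigid, that is, whose objects have left and right duals. It is fusion if $I$ is simple.
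\end{Definition}

Rigidity can be checked on generators, because a 2-condensation monad on an object induces one on its dual, and the two splittings are dual \cite{GJF,D2}. It also passes to limits of monoidal 2-categories, because duals are unique up to a contractible choice. The functor $\Sigma$ from braided 1-categories to monoidal 2-categories is left adjoint to $\Omega=\End(I)$. For a multifusion 2-category $\fC$, the counit $\Sigma\Omega\fC\to\fC$ is the inclusion of the components that meet $I$. It is therefore the inclusion of a direct summand of $\Sigma\Omega\fC$-bimodules.

\subsection{Module 2-categories and relative tensor products}

Let $\cB$ be a braided 1-category, and let $\fM$, $\fN$ be a right and a left $\Sigma\cB$-module. The relative tensor product $\fM\boxtimes_{\Sigma\cB}\fN$ in $\tKar$ is generated by the objects $M\boxtimes N$, and
\begin{equation}\label{eq:hom}
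\Hom(M\boxtimes N,M'\boxtimes N')\simeq\Hom(M,M')\boxtimes_{\cB}\Hom(N,N').
\end{equation}
Indeed, it is the Cauchy completion of the bar construction over the delooping of $\cB$. That simplicial diagram is constant on objects, so its colimit is computed on Hom-categories.

\begin{Lemma}\label{lem:sep}
Let $\cB$ be a separable braided multifusion $1$-category. Relative tensor products of locally separable $\Sigma\cB$-modules, and $2$-categories of module $2$-functors between them, are locally separable.
\end{Lemma}

\begin{proof}
Write the modules as $\Sigma\cC$ and $\Sigma\cD$. By \eqref{eq:hom}, their tensor product is $\Sigma(\cC\boxtimes_{\cB}\cD)$. The monoidal category $\cC\boxtimes_{\cB}\cD$ is finite semisimple by (F1). It is a dominant image of $\cC\boxtimes\cD$, so it is rigid, and separable by (F2). A module 2-functor $\Sigma\cC\to\Sigma\cD$ is a finite semisimple $\cC$-$\cD$-bimodule category on which the two actions of $\cB$ are identified. This is a finite semisimple module over $\cC^{\mathrm{mop}}\boxtimes_{\cB}\cD$, so the second claim follows from the first.
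\end{proof}

\begin{Lemma}\label{lem:rigid}
If $\fN$ is a locally separable module over a multifusion $2$-category $\fC$, then the monoidal $2$-category $\bEnd_{\fC}(\fN)$ of module endofunctors is rigid.
\end{Lemma}

\begin{proof}
Endofunctors of $\fN$ are finite semisimple bimodule categories, so they have both adjoints by (F1). As $\fC$ is rigid, an adjoint of a module 2-functor is an adjoint in module 2-functors \cite[Section 4]{D8}.
\end{proof}

Let $\sV$ be a presentably symmetric monoidal $\infty$-category, and let $\sP$ be the $\infty$-category of presentable $\sV$-modules. For an algebra $\mathfrak A$ in $\sV$, write $\sM(\mathfrak A)\in\sP$ for its category of right modules. An object $P$ of $\sM\in\sP$ is a \emph{progenerator} if $\bHom(P,-)\colon\sM\to\sV$ is conservative, $\sV$-linear and preserves colimits. The first two facts below are from \cite[Sections 4.8.4 and 4.8.5]{L}. The third is the usual description of colimits of presentable $\infty$-categories as limits along the right adjoints.
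\begin{enumerate}
\item[(M1)] Morphisms $\sM(\mathfrak A)\to\sM(\mathfrak A')$ are $\mathfrak A$-$\mathfrak A'$-bimodules, composed by the relative tensor product.
\item[(M2)] The functor $\mathfrak A\mapsto(\sM(\mathfrak A),\mathfrak A)$ is fully faithful, and natural in $\sV$. Its image consists of the pairs $(\sM,P)$ with $P$ a progenerator, and then $\mathfrak A=\bEnd(P)$.
\item[(M3)] For a space $Y$ and a functor $\sL\colon Y\to\sP$, we have $\colim_Y\sL\simeq\lim_Y\sL$. The inclusion $y_!$ of $\sL_y$ is left adjoint to the projection $y^*$, and $y'^*y_!\simeq\colim_{\gamma\colon y\to y'}\sL_\gamma$.
\end{enumerate}

\subsection{Descent}

For a symmetric 1-category $\cF$, write $\Kar_{\cF}$ for the $\cF$-modules in $\Kar$, and $\tKar_{\cF}$ for the $\Sigma\cF$-modules in $\tKar$. Let $\cR$ be $\Vect_L$ or, if $p\neq2$, $\SVect_L$. We consider three extensions $\cF\to\cF'$, each with an action of a (higher) group $\GG$ on $\cF'$ over $\cF$:
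\begin{enumerate}
\item[(a)] the forgetful functor $\Fun(\B K,\cR)\to\cR$, with $\GG=K$ a tame finite group;
\item[(b)] $\Vect_k\to\Vect_L$, with $\GG=\Gal(L/k)$;
\item[(c)] $\Vect_L\to\SVect_L$ for $p\neq2$, with $\GG=\B\ZZ/2$ acting by the parity automorphism.
\end{enumerate}
In each case, base change is an equivalence
\begin{equation}\label{eq:descent1}
\Kar_{\cF}\simeq(\Kar_{\cF'})^{h\GG}.
\end{equation}
Case (a) is de-equivariantization \cite[Section 4.2]{DGNO}, whose proof only requires $|K|\neq0$ in $k$. Case (b) is Galois descent \cite{EG}. In case (c), a fixed point carries an involution of its identity functor, and tensoring with the odd line exchanges the two eigencategories. So it is the base change of its even part. Symmetric centers are compatible with \eqref{eq:descent1}: base change is faithful and dominant, so an object is transparent if and only if its base change is.

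\begin{Proposition}\label{prop:descent}
In each of the three cases, base change is a symmetric monoidal equivalence $\tKar_{\cF}\simeq(\tKar_{\cF'})^{h\GG}$, with inverse $(-)^{h\GG}$. An object is locally separable if and only if its base change is.
\end{Proposition}

\begin{proof}
Base change is left adjoint to $(-)^{h\GG}$. It suffices to show that the counit is invertible and that base change is conservative.

The counit $\Sigma\cF'\boxtimes_{\Sigma\cF}\fM^{h\GG}\to\fM$ is fully faithful on generators by \eqref{eq:hom} and \eqref{eq:descent1}. Let $M\in\fM$. The free Cauchy complete 2-category on the underlying groupoid of $\GG$ is $\Fun(\GG,\mathbf{2Vect}_k)$. So the orbit map of $M$ extends to a $\GG$-equivariant 2-functor $\Fun(\GG,\mathbf{2Vect}_k)\to\fM$ whose image contains $M$. The constant functor with value $\Vect_k$ is a homotopy fixed point, and it generates the source, since it is non-zero in every component. Thus $M$ is a condensate of the underlying object of a fixed point, and the counit is invertible.

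Suppose that $F\colon\fM\to\fN$ becomes invertible after base change. Then $F$ is fully faithful by \eqref{eq:hom} and \eqref{eq:descent1}. Restriction of scalars $\Sigma\cF'\to\Sigma\cF$ is a $\Sigma\cF$-module 2-functor. It induces $r\colon\Sigma\cF'\boxtimes_{\Sigma\cF}\fN\to\fN$, naturally in $\fN$, and $r$ sends the base change of $N$ to $\cF'\Box N$. By naturality, $\cF'\Box N$ lies in the essential image of $F$. The object $\cF'$ generates the connected 2-category $\Sigma\cF$, so $N$ is a condensate of a sum of copies of $\cF'\Box N$. Hence $F$ is invertible.

Base change preserves local separability by Lemma \ref{lem:sep}. Conversely, suppose that the base change of $\fN$ is locally separable. It is then generated by the image of a single object $N$, and $\cC'=\End(N)\boxtimes_{\cF}\cF'$ is separable multifusion. By conservativity, $\fN\simeq\Sigma\End(N)$, and $\End(N)\simeq(\cC')^{h\GG}$ is multifusion. It is clearly separable in case (b), and it is separable by (F2) in case (c). In case (a), it is Morita equivalent to $\cC'\rtimes K$. Over $\kb$, each diagonal block of $\cC'\rtimes K$ is an extension of a diagonal block of $\cC'$ by a subgroup of $K$, so it has non-zero dimension.
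\end{proof}

For a tame finite groupoid $X$, put $\cR^X=\Fun(X,\cR)$. Applying case (a) to each component of $X$ gives a symmetric monoidal equivalence
\begin{equation}\label{eq:affine}
\lim\nolimits_X\colon\Fun(X,\tKar_{\cR})\xrightarrow{\ \simeq\ }\tKar_{\cR^X},
\end{equation}
which preserves and reflects local separability.

\section{Extension theory}

In this section, $\cR$ is $\Vect_L$ or $\SVect_L$ as above. Everything is linear over $\cR$, and we apply (M1)--(M3) to $\sV=\tKar_{\cR}$. A braided 1-category $\cB$ is \emph{$\cR$-non-degenerate} if it is separable multifusion and $\cR\to\cZ_2(\cB)$ is an equivalence. Such a category is fusion, and stays so over $\kb$.

\subsection{Invertible bimodule 2-categories}

\begin{Lemma}\label{lem:ff}
Let $\fD$ be a multifusion $2$-category, $J$ a simple summand of its unit, and $\cB=\End(J)$. For objects $C\simeq C\Box J$ and $D\simeq J\Box D$, the functor
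\[
\Box\colon\End(C)\boxtimes_{\cB}\End(D)\to\End(C\Box D)
\]
is fully faithful. It is an equivalence if $C^\sharp\Box C$ lies in the component of $J$.
\end{Lemma}

\begin{proof}
Here $C^\sharp$ is the dual with evaluation $C^\sharp\Box C\to I$. Put $A=C^\sharp\Box C$ and $A'=D\Box D^\sharp$. Duality identifies $\End(C)$ with $\Hom(A,J)$, $\End(D)$ with $\Hom(J,A')$, and $\End(C\Box D)$ with $\Hom(A,A')$. By the interchange law, our functor becomes composition through $J$. Let $A_0$ and $A_0'$ be the summands of $A$ and $A'$ in the component $\Sigma\cB$ of $J$. For finite semisimple $\cB$-module categories we have $A_0'\boxtimes_{\cB}\Fun_{\cB}(A_0,\cB)\simeq\Fun_{\cB}(A_0,A_0')$. So composition is an equivalence onto the summand $\Hom(A_0,A_0')$ of $\Hom(A,A')$. This summand is everything if $A=A_0$.
\end{proof}

For $k=\kb$ and $p=0$, the next theorem follows from \cite[Theorems A and B]{JFY}, \cite[Corollary 4.3]{DHJ} and \cite[Proposition 3.4]{D11} in the fusion case. As in \cite{JFY}, the idea is to control the endomorphisms of $\Id_{C\Box D}$.

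\begin{Theorem}\label{thm:groupoid}
Let $\fD$ be a multifusion $2$-category with unit $\boxplus_{s\in S}I_s$, where each $\cB_s=\End(I_s)$ is $\cR$-non-degenerate. Assume that all components of $\fD$ are absolutely connected. Then $\Box$ makes $\pi_0(\fD)$ into the set of arrows of a groupoid with object set $S$. For $g\colon r\to s$ and $h\colon s\to t$, it induces an equivalence
\[
\fD_g\boxtimes_{\Sigma\cB_s}\fD_h\simeq\fD_{gh}.
\]
In particular, every $\fD_g$ is an invertible bimodule $2$-category, with inverse $\fD_{g^{-1}}$. The same holds with $\kb$ in place of $L$.
\end{Theorem}

\begin{proof}
For the first claim we may work over $\kb$, as this does not change the set of components. Each component lies in a unique block $I_r\Box\fD\Box I_s$. Let $C\simeq C\Box I_s$ and $D\simeq I_s\Box D$ be simple, and put $\cB=\cB_s$. We show that $C\Box D$ is non-zero and lies in one component.

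Let $f\in\End(C)$ and $c\in\cB$. Given $u\colon f\Rightarrow f\circ(C\Box c)$ and $v\colon c\Box D\Rightarrow\Id_D$, let $[u,v]$ be the endomorphism of $f\Box D$ obtained by applying first $u\Box D$ and then $C\Box v$. By Lemma \ref{lem:ff} and the formula for morphisms in a relative tensor product, this gives an isomorphism
\begin{equation}\label{eq:coend}
\bigoplus_{c\text{ simple}}\Hom\big(f,f\circ(C\Box c)\big)\otimes\Hom(c\Box D,\Id_D)\cong\End(f\Box D).
\end{equation}
Taking $f=\Id_C$ and $c=1$ shows that $C\Box D\neq0$. Let $e\in\End(\Id_{C\Box D})$ be the projection onto the summand of $C\Box D$ lying in a given component. Write $e=\sum_{c,j}[u_{c,j},v_{c,j}]$, where $(v_{c,j})_j$ is a basis of $\Hom(c\Box D,\Id_D)$.

There are no non-zero 1-morphisms between distinct components, so $(f\Box D)\circ e=e\circ(f\Box D)$ for every $f$. Let $\phi_{f,c}\colon(C\Box c)\circ f\cong f\circ(C\Box c)$ be the interchanger. By its naturality with respect to $v_{c,j}$, the last equation reads
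\[
\sum_{c,j}[\,f\circ u_{c,j},\,v_{c,j}]=\sum_{c,j}[\,\phi_{f,c}\cdot(u_{c,j}\circ f),\,v_{c,j}].
\]
By \eqref{eq:coend}, we get $f\circ u_{c,j}=\phi_{f,c}\cdot(u_{c,j}\circ f)$ for all $f$, $c$ and $j$. Now $\Phi(c)=(C\Box c,\phi_{-,c})$ defines a tensor functor $\Phi\colon\cB\to\cZ(\End(C))$, which is braided up to reversing the braiding. We have shown that each $u_{c,j}$ is a morphism $1\to\Phi(c)$ in the Drinfeld center.

Suppose that $u=u_{c,j}$ is non-zero. Let $\tilde u\colon\Phi^L(1)\to c$ correspond to $u$ under the left adjoint $\Phi^L$ of $\Phi$. It is an epimorphism, because $c$ is simple. For $b\in\cB$, let $m$ be the double braiding on $b\otimes c$. Naturality of the braiding of the center gives $\Phi(m)\cdot(\Phi(b)\otimes u)=\Phi(b)\otimes u$. By adjunction and the projection formula, this becomes $m\cdot(b\otimes\tilde u)=b\otimes\tilde u$. Hence $m=1$, and $c$ lies in $\cZ_2(\cB)=\cR$. If $c$ were the odd line, $u$ would be an isomorphism between objects with self-braidings $1$ and $-1$. So $c=1$. It follows that $e$ is a scalar, and thus $C\Box D$ lies in one component.

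A simple object generates its component, so the component of $C\Box D$ depends only on those of $C$ and $D$. This makes $\pi_0(\fD)$ a category with object set $S$. Evaluation and coevaluation are non-zero, so the component of $C^\sharp$ is inverse to that of $C$. This proves the first claim.

We return to $L$, and choose simple objects $C\in\fD_g$ and $D\in\fD_h$. By the first claim, $C^\sharp\Box C$ lies in the component of $I_s$. By \eqref{eq:hom} and Lemma \ref{lem:ff}, the 2-functor $\fD_g\boxtimes_{\Sigma\cB_s}\fD_h\to\fD_{gh}$ is fully faithful on the generator $C\boxtimes D$. The image $C\Box D$ is non-zero, so it generates $\fD_{gh}$.
\end{proof}

\subsection{Witt spaces}

\begin{Definition}
Let $\sB(\cR)$ be the space of $\cR$-non-degenerate braided 1-categories. Consider the $\infty$-category with the same objects whose morphisms $\cB\to\cB'$ are those morphisms $\sM(\Sigma\cB)\to\sM(\Sigma\cB')$ in $\sP$ that are given by locally separable bimodules. The \emph{Witt space} $\sW(\cR)$ is its maximal subgroupoid.
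\end{Definition}

Lemma \ref{lem:sep} shows that these morphisms are closed under composition. There are maps $\sB(\cR)\to\sW(\cR)\to\sP$, natural in $\cR$. An invertible bimodule is indecomposable, because the unit bimodule is, and its components are sub-bimodules. So \emph{every morphism of $\sW(\cR)$ is an absolutely connected $2$-category}.

The product $\boxtimes_{\cR}$ preserves $\cR$-non-degeneracy. Indeed, $\cZ_2(\cB\boxtimes_L\cB')=\cR\boxtimes_L\cR$, and the multiplication $\cR\boxtimes_L\cR\to\cR$ is an extension of type (a). Thus $\sW(\cR)$ is symmetric monoidal.

This is a bimodule version of the Witt space of \cite{DHJ}, which refines the Witt groups of \cite{DNO}; we will not need to compare the two models. The next proposition is familiar for $k=\kb$ and $p=0$, see \cite{BJSS,D9,DHJ}. Write $(\Sigma\cR)^\times$ for the space of invertible objects of $\Sigma\cR$.

\begin{Proposition}\label{prop:witt}
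The space $\sW(\cR)$ is grouplike, hence a connective spectrum, and $\Omega^2\sW(\cR)\simeq(\Sigma\cR)^\times$. The colimits over $L$ of its higher homotopy groups vanish above degree $4$, and are otherwise as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\cR&\pi_1&\pi_2&\pi_3&\pi_4\\ \hline
\Vect&0&0&0&\kb^\times\\ \hline
\SVect&0&\ZZ/2&\ZZ/2&\kb^\times\\ \hline
\end{array}
\]
\end{Proposition}

\begin{proof}
Let $\cB\in\sB(\cR)$ and $\cA=\cB\boxtimes_{\cR}\cB^{\mathrm{rev}}$. The regular bimodule $\Sigma\cB$ is a $\Sigma\cA$-module. By Lemmas \ref{lem:sep} and \ref{lem:rigid}, $\fD=\bEnd_{\Sigma\cA}(\Sigma\cB\boxplus\Sigma\cA)$ is a multifusion 2-category. The endomorphisms of the two summands of its unit are $\cA$ and the centralizer of $\cA$ in $\cZ(\cB)$. This centralizer is $\cZ_2(\cB)=\cR$. By Theorem \ref{thm:groupoid} over $\kb$, the components of $\fD_{\kb}$ form a groupoid with two objects. There is exactly one arrow from one to the other, since $\Sigma\cB$ is absolutely connected. So all four blocks of $\fD$ are absolutely connected, and $\bEnd_{\Sigma\cA}(\Sigma\cB)\simeq\Sigma\cR$. Theorem \ref{thm:groupoid} over $L$ now gives $\cA\simeq\cR$ in $\sW(\cR)$. Hence $\sW(\cR)$ is grouplike.

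Loops at $\cR$ are locally separable objects $\fE\in\sV$ with a locally separable inverse $\fE'$. Double loops are automorphisms of the unit of $\sV$, which form $(\Sigma\cR)^\times$. The homotopy groups of the latter are the Brauer, resp.\ Brauer--Wall, group of $L$, the group of invertible objects of $\cR$, and $L^\times$. This gives the last three columns.

It remains to trivialize $\fE$ over a finite extension. Enlarging $L$, we can write $\fE=\Sigma\cC$ and $\fE'=\Sigma\cC'$, where $\cC$ and $\cC'$ stay fusion over $\kb$. It suffices to show that $\cR\to\cC$ is an equivalence over $\kb$. A central functor cannot send the odd line to the unit, because of its self-braiding. So $\cR\to\cC$ and $\cR\to\cC'$ are fully faithful, and therefore so is $\cC\to\cC\boxtimes_{\cR}\cC'$. In particular, $\cC\boxtimes_{\cR}\cC'$ is the endomorphism category of a simple object of $\fE\boxtimes_{\Sigma\cR}\fE'\simeq\Sigma\cR$. Over $\kb$ every such object is invertible. So the composite $\cR\to\cC\to\cC\boxtimes_{\cR}\cC'$ is an equivalence, and hence so is its first factor.
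\end{proof}

\subsection{Delphic squares and extensions}

\begin{Definition}[cf.\ \cite{DHJ}]
A \emph{Delphic square} over $\cR$ is a commutative square of spaces
\[
\begin{tikzcd}
X\arrow[r,"x\mapsto\cB_x"]\arrow[d,"i"']&\sB(\cR)\arrow[d]\\
Y\arrow[r,"\sL"']&\sW(\cR)
\end{tikzcd}
\]
in which $X$ is a tame finite groupoid and the fibers of $i$ are non-empty finite sets. We write $\Del(\cR)$ for the space of Delphic squares.
\end{Definition}

Equivalently, $Y$ is a finite groupoid and $i$ is faithful and essentially surjective. We do not require $Y$ to be tame. View $\sL$ as a functor to $\sP$, and let $P_x$ be the free module in $\sL_{i(x)}\simeq\sM(\Sigma\cB_x)$. To a Delphic square we associate the pointed module category
\begin{equation}\label{eq:construction}
\Big(\colim_Y\sL,\ Q:=\colim_{x\in X}\,i(x)_!P_x\Big).
\end{equation}
Only colimits are used here, so the construction is natural in $\cR$.

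\begin{Definition}
Let $\fC$ be a multifusion 2-category and $\cB=\Omega\fC$. A \emph{splitting} of $\fC$ is a tame finite groupoid $X$ with a symmetric equivalence $\cZ_2(\cB)\simeq\cR^X$, subject to the following condition. Write $\cB_x$ for the base change of $\cB$ along the evaluation $\cR^X\to\cR$ at $x$. Then all components of the 2-categories
\[
\fD_{xx'}:=\Sigma\cB_x\boxtimes_{\Sigma\cB}\fC\boxtimes_{\Sigma\cB}\Sigma\cB_{x'}
\]
are required to be absolutely connected.
\end{Definition}

The 2-categories $\fD_{xx'}$ are locally separable by Lemma \ref{lem:sep}.

\begin{Theorem}\label{thm:extension}
In \eqref{eq:construction}, the object $Q$ is a progenerator. Passing to $\bEnd(Q)$ gives an equivalence, natural in $\cR$, between $\Del(\cR)$ and the space of $\cR$-linear multifusion $2$-categories equipped with a splitting. The components of $\bEnd(Q)$ correspond to those of $X\times_YX$.
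\end{Theorem}

\begin{proof}
By descent, the top row of a Delphic square is the same as a separable braided multifusion 1-category $\cB=\lim_X\cB_x$ with an equivalence $\cZ_2(\cB)\simeq\cR^X$. We fix this datum and compare the two spaces over it. We may assume that $X$ has finitely many objects.

Put $\sM_x=\sM(\Sigma\cB_x)$ and $\sN=\sM(\Sigma\cB)$. By \eqref{eq:affine} and (M3),
\[
\sN\simeq\lim\nolimits_X\sM_x\simeq\colim\nolimits_X\sM_x.
\]
The free module $P\in\sN$ corresponds to the section $(P_x)$, that is, to $\colim_x x_!P_x$. The functor $x^*$ is extension of scalars along $\Sigma\cB\to\Sigma\cB_x$. Its two adjoints agree, because $\Aut(x)$ is finite and finite coproducts in $\sV$ are products. So $x_!$ is restriction of scalars.

By (M2) and the adjunction between $\Sigma$ and $\Omega$, monoidal 2-categories $\fC$ with an equivalence $\cB\simeq\Omega\fC$ form a full subgroupoid of the maximal subgroupoid of $\sP_{\sN/}$. Given such a $\fC$, let
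\[
j_x\colon\sM_x\xrightarrow{\ x_!\ }\sN\longrightarrow\sM(\fC).
\]
The right adjoints $j_x^R$ are morphisms of $\sP$, and they are jointly conservative. The composite $j_{x'}^Rj_x$ is given by the bimodule $\fD_{xx'}$.

\smallskip
\emph{Step 1: from squares to $2$-categories.}
Complete the top row to a Delphic square. For an arrow $\gamma\colon i(x)\to i(x')$ of $Y$, let $\fE_\gamma$ be the bimodule representing $\sL_\gamma$. We have an adjunction $i_!\dashv i^*$ between $\sN$ and $\colim_Y\sL\simeq\lim_Y\sL$, and $Q=i_!P$. The functor $i^*$ is a morphism of $\sP$, and it is conservative because $i$ is essentially surjective. So $\bHom(Q,-)=\bHom(P,i^*-)$ shows that $Q$ is a progenerator. Put $\fC=\bEnd(Q)$.

The value $Q_y$ is the direct sum of the modules $\sL_\gamma(P_x)$, where $(x,\gamma\colon i(x)\to y)$ runs through the finite fiber of $i$ over $y$. This yields two descriptions of $\fC$:
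\[
\fC\simeq\lim_{y\in Y}\bEnd(Q_y),\qquad
\fC\simeq\bHom(P,i^*Q)\simeq\lim_{(x,x',\gamma)\in X\times_YX}\fE_\gamma.
\]
The first is a limit of monoidal 2-categories that are rigid by Lemma \ref{lem:rigid}, so $\fC$ is rigid. The groupoid $X\times_YX$ is tame, since its automorphism groups embed in those of $X$. So the second description and \eqref{eq:affine} show that $\fC$ is locally separable. As each $\fE_\gamma$ is connected, they also show that $\fC$ has one component for each component of $X\times_YX$.

Since $i$ is faithful, the diagonal $X\to X\times_YX$ is an inclusion of components. The map $\Sigma\cB\to\fC$ is the inclusion of the corresponding summand, so $\cB\simeq\Omega\fC$. Finally, (M3) gives
\begin{equation}\label{eq:sum}
\fD_{xx'}\simeq\mathop{\boxplus}_{\gamma\colon i(x)\to i(x')}\fE_\gamma,
\end{equation}
and each $\fE_\gamma$ is absolutely connected. Thus $X$ is a splitting of $\fC$.

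\smallskip
\emph{Step 2: from $2$-categories to squares.}
Let $\fC$ be a multifusion 2-category with $\Omega\fC\simeq\cB$ for which $X$ is a splitting. The modules $j_xP_x=\Sigma\cB_x\boxtimes_{\Sigma\cB}\fC$ are locally separable, and their sum is a progenerator of $\sM(\fC)$. By Lemmas \ref{lem:sep} and \ref{lem:rigid},
\[
\fD:=\bEnd\big(\boxplus_xj_xP_x\big)=\boxplus_{x,x'}\fD_{xx'}
\]
is a multifusion 2-category. As $\Sigma\cB$ is a bimodule summand of $\fC$, the bimodule $\fD_{xx}$ has the direct summand
\begin{equation}\label{eq:aut}
x^*x_!P_x\simeq\mathop{\boxplus}_{h\in\Aut(x)}\Sigma\cB_x.
\end{equation}
The algebra map $\Sigma\cB_x\to\fD_{xx}$ is the inclusion of the term $h=1$. Hence $\Omega\fD_{xx}\simeq\cB_x$, and Theorem \ref{thm:groupoid} applies to $\fD$.

Consider the space $\sW(\cR)\times_{\sP}\sP_{/\sM(\fC)}$. The functors $j_x$ define a map from $X$ to it. Let $Y(\fC)$ be the union of the components in the image. It comes with maps $X\to Y(\fC)\to\sW(\cR)$ that complete the top row to a commutative square.

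We compute the space of paths from $j_x$ to $j_{x'}$. A path is a morphism $\fE\colon\cB_x\to\cB_{x'}$ of $\sW(\cR)$ with an equivalence $j_{x'}\circ\fE\simeq j_x$. By adjunction, a transformation $j_{x'}\circ\fE\to j_x$ is a bimodule map $\theta\colon\fE\to\fD_{xx'}$. Because the $j_{x''}^R$ are jointly conservative, the transformation is invertible if and only if
\begin{equation}\label{eq:theta}
\fE\boxtimes_{\Sigma\cB_{x'}}\fD_{x'x''}\to\fD_{xx''}
\end{equation}
is an equivalence for every $x''$. Assume that this holds. Taking $x''=x'$ and using the summand $\Sigma\cB_{x'}$ of $\fD_{x'x'}$, we see that $\theta$ is the inclusion of a direct summand. Since $\fE$ is connected, this summand is a component.

Conversely, by Theorem \ref{thm:groupoid}, every component of $\fD_{xx'}$ is a morphism of $\sW(\cR)$ for which \eqref{eq:theta} is an equivalence. The inclusion of a component is a monomorphism, so a pair $(\fE,\theta)$ is determined by its image up to a contractible choice. The space of paths is therefore the finite set $\pi_0(\fD_{xx'})$, and $Y(\fC)$ is a finite groupoid. The functor $X\to Y(\fC)$ sends $h\in\Aut(x)$ to the corresponding summand of \eqref{eq:aut}, so it is faithful. We have obtained a Delphic square.

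\smallskip
\emph{Step 3: the two constructions are inverse.}
By the definition of $Y(\fC)$, there is a natural map $\colim_{Y(\fC)}\sL\to\sM(\fC)$ under $\sN$. It sends the progenerator $\boxplus_xi(x)_!P_x$ to the progenerator $\boxplus_xj_xP_x$. On endomorphism algebras it induces $\boxplus_\gamma\fE_\gamma\to\fD$, whose restriction to $\fE_\gamma$ is the inclusion $\theta$ of the component $\gamma$. This is an equivalence, so the map is an equivalence by (M2).

In the other direction, start from a Delphic square with associated 2-category $\fC$. The colimit cone gives a natural map $Y\to Y(\fC)$, under $X$ and over $\sW(\cR)$. It is essentially surjective, and it sends an arrow $\gamma$ to the summand $\fE_\gamma$ of \eqref{eq:sum}. These summands are exactly the components of $\fD_{xx'}$, so the map is an equivalence.
\end{proof}

\section{Fusion 2-categories over a perfect field}

We use two settings. In the \emph{super} setting, $p\neq2$, $\cR_L=\SVect_L$ and $\GG_L=\Gal(L/k)\times\B\ZZ/2$. In the \emph{bosonic} setting, $\cR_L=\Vect_L$ and $\GG_L=\Gal(L/k)$. A braided multifusion 1-category is bosonic if its symmetric center becomes a product of Tannakian categories over $\kb$, and $\fC$ is bosonic if $\Omega\fC$ is. By (F2) and (F3), every multifusion 2-category is bosonic when $p=2$.

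\subsection{Equivariant Delphic squares}

A point of $\Del(\cR_L)^{h\GG_L}$ is a Delphic square with actions of $\GG_L$ on $X$ and $Y$ for which the whole square is coherently equivariant. Base change and inflation give transition maps as $L$ grows.

\begin{Theorem}\label{thm:main}
In the super setting, the $3$-groupoid of multifusion $2$-categories over $k$ and monoidal equivalences is equivalent to
\[
\colim_L\ \Del(\cR_L)^{h\GG_L}.
\]
In the bosonic setting, this colimit is the $3$-groupoid of bosonic multifusion $2$-categories. In the same way, equivariant top rows classify separable (bosonic) braided multifusion $1$-categories, and $\Omega$ corresponds to taking the top row.
\end{Theorem}

\begin{proof}
Apply cases (b) and (c) of Proposition \ref{prop:descent} to algebras. Rigidity is preserved by base change and by homotopy fixed points. So the space of multifusion 2-categories over $k$ is the space of $\GG_L$-homotopy fixed points of $\cR_L$-linear ones. By Theorem \ref{thm:extension}, it receives compatible maps from the spaces $\Del(\cR_L)^{h\GG_L}$. The fiber over $\fC$ is $\Spl_L^{h\GG_L}$, where $\Spl_L$ is the space of splittings of $\fC\boxtimes\Sigma\cR_L$. In the bosonic setting this is empty unless $\fC$ is bosonic, which we then assume. Filtered colimits commute with fibers, so we must show that $\colim_L\Spl_L^{h\GG_L}$ is a point.

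Let $\cF=\cZ_2(\Omega\fC)$, and let $S_L$ be the groupoid of $k$-linear symmetric tensor functors $\cF\to\cR_L$. Define $S_{\kb}$ in the same way. Since $\cF$ is finite semisimple, every object and every morphism of $S_{\kb}$ is defined over a finite extension. By Tannaka duality, a tame groupoid $X$ embeds fully faithfully in the groupoid of $\cR_L$-linear symmetric tensor functors $\cR_L^X\to\cR_L$, and this embedding becomes an equivalence over $\kb$. A splitting is therefore a full replete subgroupoid of $S_L$ with certain properties, one of which is that it maps to $S_{\kb}$ by an equivalence. It follows that $\Spl_L$ is a set, and that any two splittings agree over a finite extension.

Next, splittings exist. We have $\Rep(K,z)\boxtimes\SVect\simeq\SVect^{\B K}$. So by (F2) and (F3), $S_{\kb}$ is a tame finite groupoid, and evaluation $\cF\boxtimes\cR_{\kb}\to\cR_{\kb}^{S_{\kb}}$ is an equivalence. For $L$ large, a skeleton $X$ of $S_{\kb}$ is defined over $L$. Then $\cF\boxtimes\cR_L\to\cR_L^X$ is an equivalence, because it becomes one over $\kb$. Enlarging $L$ again makes the components of the finitely many 2-categories $\fD_{xx'}$ absolutely connected.

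The finitely many Galois conjugates of this splitting agree over a larger field, where we obtain a fixed point. As $\B\ZZ/2$ acts trivially on a set, the colimit is a point. The proof for braided 1-categories is the same, without the condition on components.
\end{proof}

\subsection{Twisted supercohomology}\label{sub:SH}

Let $\Pi$ be a profinite group with a continuous homomorphism $\rho\colon\Pi\to\Gamma$. In the super setting, let $\varpi\colon\B\Pi\to\B^2\ZZ/2$ be a continuous 2-cocycle. For every $L$, these data define a map $\B\bar\Pi\to\B\GG_L$ on all sufficiently large finite quotients $\bar\Pi$ of $\Pi$. Hence they define bundles of spectra over $\B\bar\Pi$ with fibers $\sW(\cR_L)$ and $(\Sigma\cR_L)^\times$. The space of \emph{continuous sections} over $\B\Pi$ is the colimit of the spaces of sections, over $L$ and $\bar\Pi$.

\begin{Definition}
Let $H\subseteq\Pi$ be an open subgroup. In the super setting, $SH^{n+\varpi}(\Pi,H)$ is the group of homotopy classes of continuous sections of the bundle with fiber $\B^{n-2}\mathbf{2SVect}_L^\times$, equipped with a trivialization over $\B H$.
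\end{Definition}

The indexing is that of \cite[Definition 4.3]{D11}. The Atiyah--Hirzebruch spectral sequence has three rows, which in total degree $n$ are
\[
H^{n-2}(\Pi,H;\ZZ/2),\qquad H^{n-1}(\Pi,H;\ZZ/2),\qquad H^n(\Pi,H;\kb^\times),
\]
where $\Pi$ acts on $\kb^\times$ through $\rho$. In the bosonic setting only the last row is present, and the same definition gives $H^n(\Pi,H;\kb^\times)$.

Now let $\cB$ be a separable braided fusion 1-category over $k$. Use the bosonic setting if $\cB$ is bosonic, and the super setting if not. By Theorem \ref{thm:main}, $\cB$ corresponds, for $L$ large, to an equivariant map $X\to\sB(\cR_L)$. Here $X$ is the groupoid of fiber functors of $\cZ_2(\cB)$ over $\kb$. The homotopy quotient $X_{h\GG_L}$ is connected, because the unit of $\cB$ is simple. It has no $\pi_2$, because in the fermionic case $\B\ZZ/2$ acts by a non-trivial central element on each component of $X$. Thus $X_{h\GG_L}\simeq\B H_L$ for a finite group $H_L$, and we set
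\[
H=H_L\times_{\Gal(L/k)}\Gamma.
\]
The map $\B H_L\to\B\GG_L$ provides a homomorphism $H\to\Gamma$ and, in the fermionic case, a 2-cocycle $w$. The equivariant map $X\to\sW(\cR_L)$ is a continuous section $a$ over $\B H$ of the bundle of Witt spaces. We call $a$ the \emph{anomaly} of $\cB$, and we call its value in $\colim_L\pi_0\sW(\cR_L)$ at the base point the \emph{Witt class} of $\cB$.

\begin{Theorem}\label{thm:groups}
The space of fusion $2$-categories $\fC$ over $k$ equipped with an equivalence $\Omega\fC\simeq\cB$ is equivalent to the space of the following data:
\begin{enumerate}
\item a profinite group $\Pi$ containing $H$ as an open subgroup, with a continuous homomorphism $\rho\colon\Pi\to\Gamma$ extending $H\to\Gamma$;
\item if $\cB$ is fermionic, a continuous $2$-cocycle $\varpi$ on $\Pi$ extending $w$;
\item a continuous section over $\B\Pi$ extending $a$.
\end{enumerate}
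Fix {\rm(1)} and {\rm(2)}. Then {\rm(3)} exists if and only if the Witt class of $\cB$ is fixed by $\rho(\Pi)$ and an obstruction in $SH^{5+\varpi}(\Pi,H)$ vanishes. In that case, its homotopy classes form a torsor over $SH^{4+\varpi}(\Pi,H)$. If $\cB$ is symmetric, then {\rm(3)} exists and the torsor is canonically trivial. If $\cB$ is bosonic, the two groups are to be replaced by $H^5(\Pi,H;\kb^\times)$ and $H^4(\Pi,H;\kb^\times)$. In all cases, $\pi_0(\fC)\cong H\backslash\Pi/H$.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:main}, we have to describe the equivariant Delphic squares with a given top row. Passing to homotopy quotients does not change the fibers of $i$. So an equivariant map $i\colon X\to Y$ is the same as a finite surjective covering $\B H_L\to Y_{h\GG_L}$ over $\B\GG_L$. This is an inclusion of finite groups $H_L\subseteq\Pi_L$ together with an extension of $\B H_L\to\B\GG_L$ to $\B\Pi_L$. The rest of the square is a section over $\B\Pi_L$ extending the given one over $\B H_L$.

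The transition maps replace $\Pi_L$ by $\Pi_L\times_{\Gal(L/k)}\Gal(L'/k)$. Setting $\Pi=\Pi_L\times_{\Gal(L/k)}\Gamma$ therefore yields the data (1)--(3). Conversely, given these data, $\rho$ has finite kernel and open image. So, for $L$ large, $\Pi$ has an open normal subgroup $U_L\subseteq H$ that $\rho$ maps isomorphically onto $\Gal(\kb/L)$. These subgroups can be chosen nested, and they are then cofinal among open subgroups. With $\Pi_L=\Pi/U_L$, the continuous data, and all their isomorphisms and higher homotopies, come from a finite level. This proves the first claim.

Let $E^\bullet(\Pi,H)$ denote relative continuous cohomology with coefficients in the spectra $\sW(\cR_L)$. The section $a$ extends if and only if its coboundary $\partial a\in E^1(\Pi,H)$ vanishes, and the extensions then form a torsor over $E^0(\Pi,H)$. Put $W=\colim_L\pi_0\sW(\cR_L)$. By Proposition \ref{prop:witt}, the fiber of $\sW(\cR_L)\to\pi_0\sW(\cR_L)$ agrees with $\B^2(\Sigma\cR_L)^\times$ on homotopy groups in the colimit over $L$. Since $H^0(\Pi,H;W)=0$, we get $E^0(\Pi,H)\cong SH^{4+\varpi}(\Pi,H)$ and an exact sequence
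\[
0\to SH^{5+\varpi}(\Pi,H)\to E^1(\Pi,H)\to H^1(\Pi,H;W).
\]
The image of $\partial a$ on the right vanishes exactly when the Witt class is $\Pi$-invariant. If $\cB$ is symmetric, each unit map $\cR_L\to\cB_x$ is an equivalence. Then $a$ is the zero section, which has a canonical extension.

Finally, by Proposition \ref{prop:descent} and Theorem \ref{thm:extension}, the components of $\fC$ are the $\GG_L$-orbits of components of $X\times_YX$. These are the components of $\B H_L\times_{\B\Pi_L}\B H_L$, that is, the double cosets.
\end{proof}

\begin{Corollary}\label{cor:strong}
Bosonic strongly fusion $2$-categories over $k$ are classified by a finite group $G$ with a continuous action of $\Gamma$ and a class $\pi\in H^4(G\rtimes\Gamma,\Gamma;\kb^\times)$.

If $p\neq2$, fermionic strongly fusion $2$-categories over $k$ are classified by a finite group $G$ with a continuous action of $\Gamma$, a continuous $2$-cocycle $\varpi$ on $G\rtimes\Gamma$ with values in $\ZZ/2$, and a class $\pi\in SH^{4+\varpi}(G\rtimes\Gamma,\Gamma)$. If $p=2$, there are none.

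Two sets of data give monoidally equivalent $2$-categories if and only if they are related by a $\Gamma$-equivariant isomorphism of groups and, in the fermionic case, a homotopy of $2$-cocycles. The components are the orbits of $\Gamma$ on $G$.
\end{Corollary}

\begin{proof}
The category $\Omega\fC$ becomes $\Vect$ or $\SVect$ over $\kb$ exactly when it is symmetric and $H\to\Gamma$ is an isomorphism. In the fermionic case, Theorem \ref{thm:main} identifies such categories with the cocycles $w$ on $\Gamma$. The subgroup $H$ splits $\rho$, so $\Pi=G\rtimes\Gamma$ with $G=\ker\rho$. Now apply Theorem \ref{thm:groups}, letting $w$ vary.
\end{proof}

If $k=\kb$, the relative group is $SH^{4+\varpi}(\B G)$, because the supercohomology of a point vanishes in degrees $3$ and $4$. We recover \cite[Theorem 4.5]{D11}, and find that it also holds in odd characteristic, including when $p$ divides $|G|$.

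\subsection{Examples}

\begin{Example}
Suppose that $\Gamma$ acts trivially on $G$. The reduced chain complex of $\B G$ is quasi-isomorphic to its homology, and $\kb^\times$ is divisible. Therefore
\[
H^4(G\times\Gamma,\Gamma;\kb^\times)\cong\bigoplus_{j=1}^4H^{4-j}\big(\Gamma;\Hom(H_j(G;\ZZ),\kb^\times)\big).
\]
Take $G=\ZZ/2$, which has no non-trivial automorphisms, and $p\neq2$. Then the forms of $\mathbf{2Vect}_{\kb}(\ZZ/2)$ over $k$ are in bijection with
\[
H^3(\Gamma;\ZZ/2)\oplus k^\times/(k^\times)^2.
\]
There are four over $\mathbb R$, two over a finite field, and infinitely many over $\mathbb Q$.
\end{Example}

\begin{Example}
Let $k=\mathbb R$, and let $G$ have odd order. The reduced cohomology of $G$ with coefficients in $\ZZ/2$ vanishes, and with coefficients in $\mathbb C^\times$ it has odd order. So in both parts of Corollary \ref{cor:strong}, the class $\pi$ lies in $H^4(G;\mathbb C^\times)^\Gamma$, where $\Gamma$ acts on both $G$ and $\mathbb C^\times$. The class of $\varpi$ only records which of the two real forms of $\SVect$ occurs as $\Omega\fC$.

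For $G=\ZZ/3$, there are two actions of $\Gamma$, and $\pi=0$. We obtain two bosonic and four fermionic strongly fusion 2-categories. The bosonic one with $\Pi=S_3$ has two components. It is the 2-category $\mathbf{2Rep}_{\mathbb R}(\ZZ/3[2])$ of \cite[Remark 4.8]{D11}, which is thus the only non-standard real form of $\mathbf{2Vect}_{\mathbb C}(\ZZ/3)$.
\end{Example}

\begin{Example}
Let $k=\kb$ have odd characteristic $p$, and let $G$ be a $p$-group. The reduced cohomology of $G$ with coefficients in $\ZZ/2$ or $k^\times$ vanishes. So $\mathbf{2SVect}(G)$ is the only fermionic strongly fusion 2-category with group of components $G$. Over $\mathbb C$, the same problem is governed by $H^4(G;\mathbb C^\times)$, which is non-zero already for $G=\ZZ/p\oplus\ZZ/p$.
\end{Example}

\begin{Example}
Let $k$ be a finite field and $\ell$ a prime. Let the Frobenius element act on $G=\ZZ/\ell$ by a primitive root, and take $\pi=0$. The corresponding bosonic strongly fusion 2-category has $\Omega\fC=\Vect_k$ and exactly two components. Different primes give inequivalent 2-categories. In \cite{DHJ}, the rank of $\fC$ is defined as the number of simple objects of $\Omega\fC$ times the number of components, and it is shown that there are finitely many fusion 2-categories of each rank over $\mathbb C$. Over a finite field, there are infinitely many of rank $2$.
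\end{Example}

\end{document}
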